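\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\exend}{\hfill $\Diamond$}

\begin{document}

\title[Diffraction of generalised Thue-Morse sequences]
{A short proof of singular continuous diffraction \\[2mm]
for generalised Thue-Morse sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Baake, G\"{a}hler and Grimm showed that the substitutions
  $1\mapsto 1^{k}\bar{1}^{\ell}$, $\bar{1}\mapsto\bar{1}^{k}1^{\ell}$
  have purely singular continuous diffraction. We give a short and
  self-contained proof. Counting in blocks shows that the
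  autocorrelation coefficients exist, and that $\eta(mq^{n}+r)$ tends
  to $\eta(m)\,\eta(r)$, where $q=k+\ell$. As soon as one coefficient
  satisfies $0<\lvert\eta(m)\rvert<1$, this single limit excludes both
  atoms and an absolutely continuous part.
\end{abstract}

\maketitle

\section{Introduction}

The Thue-Morse (TM) sequence is the standard example of a
deterministic structure with singular continuous diffraction. Its
analysis goes back to Wiener \cite{Wie}, Mahler \cite{Mah} and
Kakutani \cite{Kaku}. Baake, G\"{a}hler and Grimm \cite[Thm.~1]{BGG}
established the same spectral type for a two-parameter family of
generalised Thue-Morse (gTM) sequences, which belong to a class
introduced by Keane \cite{Kea68}. The purpose of this note is a
simpler proof of their theorem. The topological results of \cite{BGG}
are a separate matter and are not considered here.

The proof in \cite{BGG} follows Kakutani. It obtains the
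autocorrelation from unique ergodicity, and derives a recursion for
its coefficients from a table of ten cases. Atoms are excluded by a
growth estimate and Wiener's criterion. The absolutely continuous part
is excluded by showing that it obeys the recursion on its own. Later
versions of this method, which cover larger classes, still pass the
recursion to the components of the Lebesgue decomposition; see
\cite{BG14}, and \cite{MRW}, where almost periodicity replaces the
growth estimate. A second route represents the measure as a Riesz
product or a $g$-measure and uses its ergodic properties under
$x\mapsto qx$; compare \cite{Kea72,Q,BCEG}, and see \cite{CKM,Bar} for
related general results.

None of these steps is needed. The idea is easily stated for the TM
measure $\mu$ on the circle. The characters $e^{2\pi i 2^{n}x}$
converge weakly in $L^{2}(\mu)$ to the constant $-\frac{1}{3}$. On an
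atom, their limit would have modulus $1$. On an absolutely continuous
part, it would be $0$. So neither can be present.

The ingredients have a history. The weak limit,
Eq.~\eqref{eq:limit} below, is the Fourier form of strong mixing under
$x\mapsto qx$; compare \cite{Kea72,Q,Huang}. The closest work known to
us is that of El Abdalaoui, Kasjan and Lema\'{n}czyk
\cite[Secs.~2 and 3]{AKL}. They obtain this limit from a cocycle over
an odometer, and use it to separate the images of the measure under the
maps $x\mapsto mx$. Reading off properties of a measure from a
constant limit of characters is a classic device from the theory of
generalised characters \cite{BM,HMP}, and counting in blocks is
standard for such sequences \cite{Kea68,CKM}. Our contribution is the
shortcut: the count that proves the existence of the autocorrelation
already gives the limit, and the limit alone decides the spectral
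type.

Section~\ref{sec:setting} fixes the notation. The proof consists of
one lemma on the autocorrelation in Section~\ref{sec:auto} and one on
measures in Section~\ref{sec:type}, which ends with the theorem. Two
by-products are recorded in Section~\ref{sec:further}.

\section{A summary of the setting}\label{sec:setting}

Fix integers $k,\ell\ge 1$, put $q=k+\ell$, and identify $\bar{1}$
with $-1$. The gTM substitution is
\[
   \varrho \! : \quad 1\mapsto 1^{k}\bar{1}^{\ell} , \quad
   \bar{1}\mapsto \bar{1}^{k}1^{\ell} ,
\]
and $v=v_{0}v_{1}v_{2}\ldots$ denotes its one-sided fixed point with
$v_{0}=1$. Throughout, $L=q^{n}$ is a power of $q$. Since
$v=\varrho^{n}(v)$, and since $\varrho$ commutes with the change of
sign, we have
\begin{equation}\label{eq:mult}
   v_{jL+t} \, = \, v_{j}\, v_{t}
   \qquad \text{for $j\ge 0$ and $0\le t<L$.}
\end{equation}

The \emph{hull} $\XX$ consists of all $w\in\{\pm 1\}^{\ZZ}$ whose
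finite subwords all occur in $v$; see also Remark~\ref{rem:mirror}.
The \emph{autocorrelation} of the Dirac comb
$\omega=\sum_{t\in\ZZ}w_{t}\,\delta_{t}$ is the vague limit of
$\omega_{N}*\widetilde{\omega_{N}}/(2N+1)$, where $\omega_{N}$ is the
restriction of $\omega$ to $[-N,N]$ and the tilde denotes reflection.
These measures are supported on $\ZZ$. The autocorrelation thus exists
precisely when the limits
\begin{equation}\label{eq:auto}
   \lim_{N\to\infty}\frac{1}{2N+1}\sum_{t=-N}^{N-r} w_{t}\, w_{t+r}
\end{equation}
exist for all $r\ge 0$, and they are then its weights at $\pm r$. Its
Fourier transform is the \emph{diffraction measure}. A positive
measure is \emph{purely singular continuous} if it has neither atoms
nor an absolutely continuous part.

Besides basic measure theory and Poisson summation, we use three
textbook facts on $\TT=\RR/\ZZ$; compare \cite{Katz}. A positive
definite function on $\ZZ$ is the sequence of Fourier coefficients of
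a finite positive measure on $\TT$ (Herglotz). The Fourier
coefficients of an absolutely continuous finite measure tend to $0$
(Riemann-Lebesgue). Finally, the trigonometric polynomials are dense
in $L^{1}(\mu)$ for every finite positive Borel measure $\mu$ on
$\TT$.

\section{The autocorrelation of the gTM sequences}\label{sec:auto}

Everything will be expressed through the correlations within one
block,
\[
   a_{L}(r) \, = \, \frac{1}{L}\sum_{0\le t<L-r} v_{t}\, v_{t+r}
   \qquad \text{for $0\le r\le L$.}
\]

\begin{lemma}\label{lem:count}
  For each $r\ge 0$, the average of $v_{t}\, v_{t+r}$ over $M$
  consecutive values of $t\ge 0$ converges as $M\to\infty$, wherever
  these values are placed, to $\eta(r):=\lim_{L\to\infty}a_{L}(r)$.
  With $\eta(-r):=\eta(r)$, one has
\begin{equation}\label{eq:rec}
   \eta(mL+r) \, = \, a_{L}(r)\,\eta(m) + a_{L}(L-r)\,\eta(m+1)
\end{equation}
  for $m\in\ZZ$ and $0\le r\le L$. Consequently, for all $m,r\in\ZZ$,
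\begin{equation}\label{eq:limit}
   \lim_{n\to\infty}\eta(mq^{n}+r) \, = \, \eta(m)\,\eta(r) .
\end{equation}
\end{lemma}

\begin{proof}
  Let $L\ge r$. A set $I$ of $M$ consecutive non-negative integers
  consists of at most $M/L$ complete blocks $[jL,(j+1)L)$ and fewer
  than $2L$ other points. On a complete block, the first $L-r$
  products $v_{t}\, v_{t+r}$ add up to $L\, a_{L}(r)$, by
  \eqref{eq:mult} and $v_{j}^{2}=1$, and only $r$ products remain.
  As all products and $a_{L}(r)$ have modulus at most $1$, we get
\begin{equation}\label{eq:count}
   \biggl\lvert \frac{1}{M}\sum_{t\in I} v_{t}\, v_{t+r} - a_{L}(r)
   \biggr\rvert \, \le \, \frac{r}{L}+\frac{4L}{M} .
\end{equation}
  So, as $M\to\infty$, every accumulation point of the averages lies
  within $r/L$ of $a_{L}(r)$, for every $L\ge r$. Hence $a_{L}(r)$
  converges, and its limit is the only accumulation point.

  Next, let $j,m\ge 0$ and $0\le t<L$. By \eqref{eq:mult},
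\[
   v_{jL+t}\; v_{(j+m)L+t+r} \, = \, \begin{cases}
     v_{t}\, v_{t+r}\cdot v_{j}\, v_{j+m} , & \text{if $t+r<L$,}\\
     v_{t}\, v_{t+r-L}\cdot v_{j}\, v_{j+m+1} , & \text{otherwise.}
   \end{cases}
\]
  Averaging over $t$ and $j$ gives \eqref{eq:rec} for $m\ge 0$. Since
  $\eta$ is even, both sides of \eqref{eq:rec} are unchanged under
  $(m,r)\mapsto(-m-1,L-r)$, which covers $m<0$.

  Now fix $r\ge 0$ and let $L\to\infty$ in \eqref{eq:rec}. As
  $a_{L}(r)\to\eta(r)$ and $\lvert a_{L}(L-r)\rvert\le r/L$, we obtain
  \eqref{eq:limit}. The case $r<0$ follows from
  $(m,r)\mapsto(-m,-r)$.
\end{proof}

For $L=q$, the product $v_{t}\, v_{t+r}$ in $a_{q}(r)$ is negative
exactly when $\max(0,k-r)\le t<\min(k,q-r)$. Therefore,
\begin{equation}\label{eq:alpha}
   q\, a_{q}(r) \, = \, q-r-2\min(k,\ell,r,q-r) ,
\end{equation}
so \eqref{eq:rec} contains the recursion of \cite[Lemma~1]{BGG}.

\section{The spectral type of the diffraction measure}\label{sec:type}

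The second lemma does not involve substitutions.

\begin{lemma}\label{lem:type}
  Let $\mu$ be a probability measure on $\TT$, with coefficients
  $\eta(r)=\int e^{2\pi irx}\dd\mu(x)$. Suppose that there are
  integers $N_{n}\to\infty$ and a number $c$ with $0<\lvert c\rvert<1$
  such that $\eta(N_{n}+r)\to c\,\eta(r)$ for every $r\in\ZZ$. Then,
  $\mu$ is purely singular continuous.
\end{lemma}

\begin{proof}
  By assumption, the relation
\[
   \lim_{n\to\infty}\int e^{2\pi iN_{n}x} f(x)\dd\mu(x)
   \, = \, c\int f\dd\mu
\]
  holds for trigonometric polynomials $f$. Both integrals are bounded
  in modulus by $\|f\|_{L^{1}(\mu)}$, so it extends by density to all
  $f\in L^{1}(\mu)$.

  Let $f$ be the indicator function of a point $y$. Taking absolute
  values gives $\mu(\{y\})=\lvert c\rvert\,\mu(\{y\})$, hence
  $\mu(\{y\})=0$. Now let $f$ be the indicator function of a Borel set
  $B$ with $\mu|_{B}=\mu_{\mathsf{ac}}$, as provided by the Lebesgue
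  decomposition. The limit is then $0$ by the Riemann-Lebesgue lemma,
  so $c\,\mu(B)=0$ and $\mu_{\mathsf{ac}}=0$.
\end{proof}

\begin{theorem}[{\cite[Thm.~1]{BGG}}]\label{thm:main}
  Let $k,\ell\ge 1$. The Dirac comb of every $w\in\XX$ has the
  autocorrelation $\gamma=\sum_{r\in\ZZ}\eta(r)\,\delta_{r}$, with
  $\eta$ from Lemma~$\ref{lem:count}$. The common diffraction measure
  $\widehat{\gamma}$ of these combs is purely singular continuous.
\end{theorem}

\begin{proof}
  The word $w_{-N}\ldots w_{N}$ occurs in $v$, so the limit
  \eqref{eq:auto} equals $\eta(r)$ by Lemma~\ref{lem:count}. This is
  the first claim. As a limit of finite autocorrelations, $\eta$ is
  positive definite, and $\eta(0)=1$. Thus
  $\eta(r)=\int e^{2\pi irx}\dd\mu(x)$ for a probability measure $\mu$
  on $\TT$. For every Schwartz function $\varphi$, Poisson summation
  gives
\[
   \widehat{\gamma}(\varphi) \, = \,
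   \sum_{r\in\ZZ}\eta(r)\,\widehat{\varphi}(r) \, = \,
   \int\sum_{j\in\ZZ}\varphi(x+j)\dd\mu(x) ,
\]
  so $\widehat{\gamma}$ is the $1$-periodic extension of $\mu$.

  By \eqref{eq:limit} and Lemma~\ref{lem:type}, with $N_{n}=mq^{n}$
  and $c=\eta(m)$, it suffices to find one $m\ge 1$ with
  $0<\lvert\eta(m)\rvert<1$. From \eqref{eq:alpha}, we have
  $a_{q}(1)=(q-3)/q$ and $a_{q}(q-1)=-1/q$. Eq.~\eqref{eq:rec} then
  gives $q\,\eta(1)=q-3-\eta(1)$, that is,
\[
   \eta(1) \, = \, \frac{q-3}{q+1} .
\]
  So $m=1$ works unless $q=3$. In that case, \eqref{eq:rec} gives
  $\eta(2)=a_{3}(2)=-\frac{1}{3}$, and $m=2$ works.
\end{proof}

\begin{remark}[The mirror extension]\label{rem:mirror}
  In \cite{BGG}, the hull is introduced as the orbit closure of
  $\ldots v_{1}v_{0}|v_{0}v_{1}\ldots$ For $k\ne\ell$, this sequence
  need not lie in the usual hull $\XX$. For instance, when
  $(k,\ell)=(2,1)$, it contains the word $1111$, while $v$ does not.
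  The theorem holds for this orbit closure as well. Indeed, a subword
  of length $M$ of any of its elements is a reversed subword of $v$
  followed by a subword of $v$, either of which may be empty. Reversal
  does not change the sum of the products at distance $r$, and at most
  $r$ products straddle the junction. By \eqref{eq:count} and
  $\lvert a_{L}(r)-\eta(r)\rvert\le r/L$, the total sum is
  $M\eta(r)+O(Mr/L+L)$ for each $L\ge r$. Letting $M\to\infty$ and
  then $L\to\infty$ shows that \eqref{eq:auto} again equals $\eta(r)$.
  \exend
\end{remark}

\section{Further consequences}\label{sec:further}

The last section of \cite{BGG} asks what happens when the letters of
$\varrho(1)$ are permuted; compare \cite{BG14} for a treatment in terms
of the height. The argument above gives the answer directly. Consider
$1\mapsto u$, $\bar{1}\mapsto\bar{u}$, for any word $u$ of length $q$
that contains both letters. Passing to the square of the substitution
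if necessary, we may assume that $u_{0}=1$. Lemma~\ref{lem:count} only
used \eqref{eq:mult}, so it remains valid. With $s=q\,a_{q}(1)$ and
$\varepsilon=u_{q-1}$, Eq.~\eqref{eq:rec} gives
$\eta(1)=s/(q-\varepsilon)$, where $\lvert s\rvert\le q-1$. If $s=0$,
it also gives $\eta(q-1)=\varepsilon/q$. Hence, Lemma~\ref{lem:type}
applies unless $\varepsilon=1$ and $\lvert s\rvert=q-1$, which means
$u=1\bar{1}1\ldots\bar{1}1$. For this word, $v$ is periodic and
$\widehat{\gamma}=\delta_{\ZZ+\frac{1}{2}}$. In every other case, the
diffraction is purely singular continuous.

Moreover, for $j\ge 1$, the $j$-fold convolution power of $\mu$ has
the coefficients $\eta(r)^{j}$. It therefore satisfies the assumption
of Lemma~\ref{lem:type} with $c^{j}$ in place of $c$. So all
convolution powers of a gTM measure on $\TT$ are purely singular
continuous too.

\end{document}
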